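# Growth of percolation clusters on groups with rapid decay

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a Cayley graph of a group of exponential growth with the rapid decay property. We show that the infinite clusters of Bernoulli percolation on $G$ have purely exponential growth in their intrinsic metric, unless their growth is carried by open geodesics of $G$ itself. For non-elementary hyperbolic groups this gives purely exponential growth in the whole supercritical phase. For powers of a regular tree, a polynomial correction sets in at the critical probability of oriented percolation.

## 1. Introduction

Once the balls of a space are known to grow at an exponential rate $\gamma$, the next question is whether their volume is comparable to $e^{\gamma n}$, in which case the growth is called *purely exponential*. This holds for universal covers of closed negatively curved manifolds by Margulis [Ma], and for non-elementary hyperbolic groups by Coornaert [Co]. In higher rank a polynomial factor appears, as Knieper [Kn] showed for nonpositively curved manifolds. We study the same question for the infinite clusters of Bernoulli percolation on a Cayley graph. Their intrinsic metric is random and, in general, is neither hyperbolic nor quasi-isometric to the ambient metric.

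Let $G$ be a Cayley graph of a finitely generated group $\Gamma$, with identity $e$ and word length $|\cdot|$. Declare each edge open independently with probability $p$, and let $p_c$ be the critical probability. Let $B(x,n)$ be the set of vertices joined to $x$ by an open path of length at most $n$, and put
$$\gamma=\gamma(p)=\lim_{n\to\infty}\tfrac1n\log \mathbf E|B(e,n)|.$$
We say that *the clusters have purely exponential growth* if $\mathbf E|B(e,n)|\asymp e^{\gamma n}$ and, almost surely on the event that the cluster of $e$ is infinite,
$$0<\liminf_{n\to\infty}e^{-\gamma n}|B(e,n)|\le\limsup_{n\to\infty}e^{-\gamma n}|B(e,n)|<\infty.$$
Let $\pi(x)$ be the probability that some geodesic of $G$ from $e$ to $x$ is open. Our main result concerns groups with the rapid decay property, which is recalled in Section 2. They include hyperbolic groups [Jo, dlH], cocompactly cubulated groups [CR] and mapping class groups [BM].

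**Theorem 1.1** (Theorem 5.4). *Let $\Gamma$ have exponential growth and the rapid decay property, and let $p_c<p<1$. Then the clusters have purely exponential growth, or there is $C$ such that*
$$\sum_{|x|=n}\pi(x)^2\ge (2n)^{-C}e^{\gamma n}\qquad\text{for all }n\ge1.\tag{1.1}$$

Inequality (1.1) says that the full growth rate is attained on vertices which are reached along geodesics of $G$ with polynomially large probability. We derive two consequences.

**Theorem 1.2** (Theorem 6.1). *On every Cayley graph of a non-elementary hyperbolic group, the clusters have purely exponential growth for all $p_c<p<1$.*

Let $\vec p_c(m)$ be the critical probability of oriented bond percolation on $\mathbb Z^m$. In particular $\vec p_c(1)=1$.

**Theorem 1.3** (Theorem 6.2). *Let $G$ be a Cartesian product of finitely many infinite regular trees, where the line $\mathbb Z$ is allowed. Suppose that the largest degree of a factor is $q+1\ge3$ and is attained by exactly $m$ factors.*

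1. *If $p_c<p<\vec p_c(m)$, the clusters have purely exponential growth.*
2. *If $\vec p_c(m)<p<1$, then $\gamma=\log q$ and $\mathbf E|B(e,n)|\asymp n^{m-1}e^{\gamma n}$.*

For $m\geq2$ we do not decide the single value $p=\vec p_c(m)$.

The closest earlier work is due to Hutchcroft [H2]. He proved that $\mathbf E|B(e,n)|\asymp e^{\gamma n}$ on every quasi-transitive graph when $p_c<p<p_{2\to2}$, where $p_{2\to2}$ is the threshold for the matrix of connection probabilities to be bounded on $\ell^2$. This interval is nonempty for nonamenable hyperbolic graphs [H1], and for all nonamenable quasi-transitive graphs according to the recent preprint [OA]. His proof needs a triangle condition, which fails when the infinite cluster is unique. He left the rest of the supercritical phase open, remarking that he did not expect his theorem to extend to all of it, and that a polynomial correction in the ambient graph might persist for $p$ near $1$.

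Theorem 1.2 shows that the theorem does extend for hyperbolic groups. If such a group is one-ended, the infinite cluster is unique on an interval of parameters [BB]. Theorem 1.3 confirms the expected correction for products of trees and locates the transition. For the square of a tree, $p_{2\to2}\le p_c(\mathbb Z^2)=1/2<\vec p_c(2)$, so the transition lies strictly beyond the range of [H2]. For the Cartesian product of a tree with $\mathbb Z^d$ there is no correction at any $p>p_c$. (The factor $n^d$ mentioned for this group in [H2] is that of the strong product, which Theorem 1.3 does not cover.)

In place of the connection probabilities, we work with the probabilities of connection within $n$ steps, and compare their operator norm with $e^{\gamma n/2}$. If the norm is exponentially smaller, a second moment argument gives purely exponential growth. Otherwise we construct a stationary measure describing long intrinsic geodesics, under which the endpoints of a segment determine its length up to a logarithmic error. We show that this is incompatible with the possibility of opening shortcuts. Hence these geodesics are geodesics of $G$, which gives (1.1).

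Modifying the configuration along a geodesic is a technique of van den Berg and Kesten [BK2]. The way in which we exploit the positions of the modifications in Section 4.2 is modelled on the pulse-position codes in Verdú's work on channel capacity per unit cost [Ve].

## 2. Background on percolation and rapid decay

Let $S$ be a finite symmetric generating set of $\Gamma$ with $e\notin S$. The edges of $G$ are the pairs $\{x,xs\}$, and $d$ is the graph metric. For a word $v$ in $S$, we write $|v|$ for its number of letters and $\bar v\in\Gamma$ for its product. The word is *geodesic* if $|v|=|\bar v|$.

Throughout, $\Gamma$ has exponential growth and the rapid decay property, and $p\in(p_c,1)$ is fixed. The constants $c,C>0$ may depend on $G$ and $p$ and may change from line to line.

**Intrinsic balls.** Let $d_\omega(x,y)$ be the length of a shortest open path from $x$ to $y$ in the configuration $\omega$. Put
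$$b_n(x)=\mathbf P(d_\omega(e,x)\le n),\qquad V_n=\sum_x b_n(x)=\mathbf E|B(e,n)|.$$
The function $b_n$ is invariant under inversion. It vanishes for $|x|>n$ and takes values in $[p^n,1]$ for $|x|\le n$. We use the following facts.

- **(A.1)** The probability that a simple open path visits $x_0,\dots,x_j$ in order, with at most $n_i$ steps between $x_{i-1}$ and $x_i$, is at most $\prod_i b_{n_i}(x_{i-1}^{-1}x_i)$. This is the BK inequality [BK1]. In particular $b_{n+k}\le b_n*b_k$, where $(f*g)(x)=\sum_yf(y)g(y^{-1}x)$. So $V_n$ is submultiplicative, $\gamma$ exists, and $V_n\ge e^{\gamma n}$.
- **(A.2)** By the Harris inequality, $b_{n+k}(xy)\ge b_n(x)b_k(y)$.
- **(A.3)** Suppose that giving prescribed states to a fixed set of $j$ edges maps an event $\mathcal A$ into an event $\mathcal A'$. Then $\mathbf P(\mathcal A')\ge\min(p,1-p)^j\,\mathbf P(\mathcal A)$.
- **(A.4)** We have $\gamma>0$, and $\liminf e^{-\gamma n}|B(e,n)|>0$ almost surely on the event that the cluster of $e$ is infinite. This holds for $p>p_c$ on every quasi-transitive graph of exponential growth [H2, Theorems 1.5 and 1.6].

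We write $h_n=e^{-\gamma n}V_n$ and $H_n=\max_{j\le n}h_j$. Thus $h_n\ge1$ and $\log H_n=o(n)$.

**Rapid decay.** Let $\|f\|_{\rm op}$ be the norm of $g\mapsto f*g$ on $\ell^2(\Gamma)$. The *rapid decay property* says that there is a function $\rho(n)=(2+n)^D$ such that
$$\|f\|_{\rm op}\le\rho(n)\|f\|_2\quad\text{whenever $f$ is supported on }\{|x|\le n\}.$$
It is preserved by finite direct products [Jo]. The next lemma uses the known fact that it forces product sets to be large (see [Sa]).

**Lemma 2.1.** *There is $C$ such that $h_n\le(2+n)^C$ for all $n$.*

*Proof.* The nonzero values of $b_n$ lie in $O(1+n)$ dyadic intervals. Hence there are $\lambda>0$ and a set $A$ with $b_n\ge\lambda$ on $A$ and $\lambda|A|\ge cV_n/(1+n)$. By Cauchy–Schwarz and rapid decay,
$$|A|^2=\|1_A*1_A\|_1\le|AA|^{1/2}\rho(n)|A|.$$
By (A.2), $V_{2n}\ge\lambda^2|AA|\ge\lambda^2|A|^2/\rho(n)^2$. Therefore
$$\log h_n\le\tfrac12\log h_{2n}+C\log(2+n).$$
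Iterate this inequality and use $2^{-j}\log h_{2^jn}\to0$. ∎

**The gap.** Put $a_n=e^{-\gamma n/2}\|b_n\|_{\rm op}$. Since $\|b_n\|_2^2\le V_n$, Lemma 2.1 gives $a_n\le(2+n)^C$. By (A.1), the sequence $a_n$ is submultiplicative.

We say that *there is a gap* if $a_n<1$ for some $n$. In that case $a_n$ decays exponentially. If there is no gap, then
$$\|b_n\|_2\ge e^{\gamma n/2}/\rho(n)\qquad\text{for all }n.\tag{2.1}$$

## 3. A stationary measure on geodesics

In this section and the next, we assume that there is no gap.

### 3.1. The construction

Fix an order on $S$. If $d_\omega(e,x)<\infty$, let $W=W(\omega,x)$ be the lexicographically first among the shortest words labelling an open path from $e$ to $x$. Denote the vertices of this path by $e=x_0,x_1,\dots,x_{|W|}=x$. Define a probability measure on pairs $(\omega,x)$ by
$$\mathbf Q_n(d\omega,x)=\frac{b_n(x)}{\|b_n\|_2^2}\,1_{\{d_\omega(e,x)\le n\}}\,\mathbf P(d\omega).$$
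Under $\mathbf Q_n$ we have $|W|\le n$. For every $\eta\in(0,1)$, (2.1) gives
$$\mathbf Q_n\big(|W|\le(1-\eta)n\big)\le\rho(n)^2e^{-\gamma n}V_{\lfloor(1-\eta)n\rfloor}\longrightarrow0.$$

Pass to a subsequence of $n$ along which the limit
$$\nu[v]=\lim\frac1n\,\mathbf E_{\mathbf Q_n}\#\{\text{occurrences of $v$ in }W\}$$
exists for every nonempty word $v$. Then $\sum_{s\in S}\nu[s]=1$ and $\sum_s\nu[vs]=\sum_s\nu[sv]=\nu[v]$. These numbers are therefore the cylinder masses of a probability measure $\nu$ on $S^{\mathbb N}$ which is invariant under the shift $\sigma$. Here $\mathbb N=\{0,1,\dots\}$.

We denote by $\nu_k$ the law on $\Gamma$ of the product of the first $k$ letters.

### 3.2. Counting subwords

For $k\ge1$ and $E\subset\Gamma$, put
$$\varepsilon_k(E)=e^{-\gamma k/2}\|b_k1_E\|_2.$$

**Lemma 3.1.** *There is $K\ge1$ with the following property. Let $E_1,E_2,\ldots\subset\Gamma$, $1\le j\le n$ and $t>0$. The $\mathbf Q_n$-probability that $W$ has $j$ non-overlapping nonempty subwords $v_1,\dots,v_j$ with*
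$$\bar v_i\in E_{|v_i|}\ \text{ for all }i,\qquad\prod_i\varepsilon_{|v_i|}(E_{|v_i|})\le t,$$
*is at most $(2n)^K(2n/j)^{Kj}\,t$.*

*Proof.* Fix the lengths $k_i$ of the subwords and the lengths $n_0,\dots,n_j$ of the complementary intervals in $[0,n]$. Put $f_i=b_{k_i}1_{E_{k_i}}$. By (A.1), the probability for this choice is at most
$$\|b_n\|_2^{-2}\,\big\langle b_n,\ b_{n_0}*f_1*b_{n_1}*\dots*f_j*b_{n_j}\big\rangle
\le\|b_n\|_2^{-1}\prod_{i=0}^j\|b_{n_i}\|_{\rm op}\prod_{i=1}^j\|f_i\|_{\rm op}.$$
By (2.1) and rapid decay, the right side is at most
$$\rho(n)\,t\prod_{i=0}^ja_{n_i}\prod_{i=1}^j\rho(k_i).$$

Each of the last $2j+1$ factors is at most $(2+l)^C$, where $l$ is the corresponding length, and these lengths add up to $n$. By the AM–GM inequality their product is at most $(3n/j)^{3Cj}$. Finally, the number of choices of lengths is at most $\binom{n+2j}{2j}\le(5n/j)^{2j}$. ∎

**Corollary 3.2.** *For all $k\ge1$ and $E\subset\Gamma$, we have $\nu_k(E)\le4k\,\varepsilon_k(E)^{1/K}$.*

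*Proof.* If $\varepsilon_k(E)=0$, then $E$ contains no product of $k$ letters. So we may assume that $\alpha=4\varepsilon_k(E)^{1/K}$ lies in $(0,1)$. Apply Lemma 3.1 with $E_k=E$, all other sets empty, $j=\lceil\alpha n\rceil$ and $t=\varepsilon_k(E)^j$. The bound is at most $(2n)^K2^{-Kj}$, which tends to $0$.

Outside this event, $W$ has fewer than $kj$ subwords of length $k$ with product in $E$, as one sees by sorting their positions modulo $k$. Hence $\nu_k(E)\le k\alpha$. ∎

The next corollary says that $\nu_N$ and $\nu_{N+s}$ are almost mutually singular once $s$ is large compared with $\log N$.

**Corollary 3.3.** *There are $\kappa,K'>0$ such that, for every integer $N\ge1$ and every $s_0>0$, some set $E\subset\Gamma$ satisfies*
$$\nu_N(\Gamma\setminus E)\le(2N)^{K'}e^{-\kappa s_0},\qquad \nu_{N+s}(E)\le(2N)^{K'}e^{-\kappa s_0}\quad(s_0\le s\le N).$$

*Proof.* Take $E=\{x:b_N(x)\ge e^{-\gamma s_0/2}\}$. Then $\varepsilon_N(\Gamma\setminus E)^2\le h_Ne^{-\gamma s_0/2}$. Also $|E|\le e^{\gamma s_0/2}V_N$, so
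$$\varepsilon_{N+s}(E)^2\le e^{-\gamma(N+s)}|E|\le h_Ne^{-\gamma s_0/2}.$$
Corollary 3.2 and Lemma 2.1 give the result with $\kappa=\gamma/(4K)$. ∎

We also need to control returns of the path after a long time, since $\nu$ does not record them.

**Corollary 3.4.** *For all $\ell\ge1$ and $\eta>0$ there is $L$ such that*
$$\mathbf Q_n\Big(\#\{i:\ d(x_i,x_{i'})\le\ell\text{ for some $i'$ with }|i-i'|\ge L\}\ge\eta n\Big)\longrightarrow0.$$

*Proof.* On this event, the closed intervals with such endpoints $i,i'$ cover at least $\eta n$ integers. A minimal subcover splits into two families of pairwise disjoint intervals. One of the families has total length at least $\eta n/4$, and it has $j\le n/L$ members.

Take $E_k=\{|x|\le\ell\}$ for $k\ge L$, and $E_k=\emptyset$ otherwise. If $L$ is large, then $\varepsilon_k(E_k)\le e^{-\gamma k/4}$ for all $k$. Summing Lemma 3.1 over $j\le n/L$ bounds the probability by
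$$n(2n)^K(2L)^{Kn/L}e^{-\gamma\eta n/16}.$$
This tends to $0$ if $L$ is large enough. ∎

## 4. Straightness of typical geodesics

**Theorem 4.1.** *If there is no gap, then every word $v$ with $\nu[v]>0$ is geodesic.*

We record first the consequence that we need.

**Corollary 4.2.** *If there is no gap, then (1.1) holds.*

*Proof.* By Theorem 4.1, $\nu_n$ gives full mass to the sphere $\{|x|=n\}$, on which $b_n=\pi$. Corollary 3.2 gives $e^{-\gamma n}\sum_{|x|=n}\pi(x)^2\ge(4n)^{-2K}$. ∎

The proof of Theorem 4.1 has two parts. We show that if the theorem fails, then some word can be shortened in every context at a bounded cost in $\nu$-measure. We then show that this contradicts Corollary 3.3.

### 4.1. Opening a shortcut

**Lemma 4.3.** *Suppose that some non-geodesic word has positive $\nu$-measure. Then there are words $w,w'$ and a constant $c_*>0$ such that $\nu[w]>0$, $\bar w=\bar w'$, $1\le|w'|<|w|$, and*
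$$\nu[v_1w'v_2]\ge c_*\,\nu[v_1wv_2]\quad\text{for all words }v_1,v_2,\text{ possibly empty.}\tag{4.1}$$

*Proof.* Among the non-geodesic words of positive measure, choose $w$ with $\ell=|\bar w|$ minimal. Since $W$ labels a simple path, $\ell\ge1$. Let $w'$ be a geodesic word for $\bar w$.

Suppose that $w$ occurs in $W$ between times $i$ and $j=i+|w|$. Let $P$ be the path in $G$ from $x_i$ to $x_j$ labelled by $w'$. Call the occurrence *clean* if no interior vertex of $P$ belongs to $\{x_0,\dots,x_{|W|}\}$.

**Claim 1.** *Along our subsequence, the expected number of occurrences which are not clean is $o(n)$.*

If $x_{i'}$ is an interior vertex of $P$, then
$$d(x_i,x_{i'})+d(x_{i'},x_j)=\ell<j-i\le|i-i'|+|i'-j|.$$
So the subword between $i$ and $i'$, or the one between $i'$ and $j$, is non-geodesic, and its product has length less than $\ell$. By the choice of $w$, this subword has $\nu$-measure zero.

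Fix $\eta>0$ and take $L$ from Corollary 3.4. When $|i-i'|<L$, only finitely many subwords are possible, so these cases contribute $o(n)$ in expectation. The cases with $|i-i'|\ge L$ contribute at most $\eta n+o(n)$. Since $\eta$ is arbitrary, the claim follows.

Given a clean occurrence, define $\omega'$ by opening the edges of $P$ and closing all other edges at its interior vertices.

**Claim 2.** *The word $W(\omega',x)$ is obtained from $W=W(\omega,x)$ by replacing this occurrence of $w$ by $w'$.*

The original path remains open, so the new word labels an $\omega'$-open path. Consider any simple $\omega'$-open path from $e$ to $x$. If it uses no edge of $P$, it is $\omega$-open and has length at least $|W|$. Otherwise it traverses all of $P$, and its other two parts are $\omega$-open.

If it traverses $P$ backwards, its length is at least $j+\ell+(|W|-i)>|W|$. If it traverses $P$ forwards, its length is at least $i+\ell+(|W|-j)$, with equality only if the other two parts are shortest $\omega$-open paths. The prefix of $W$ up to time $i$ and its suffix from time $j$ are lexicographically first among the labels of such paths. This proves the claim.

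Now fix $x$, $i$ and the vertex $x_i$. The modification then gives prescribed states to a fixed set of at most $\ell|S|$ edges. It preserves $x_i$ and the condition $d_\omega(e,x)\le n$. Apply (A.3), multiply by $b_n(x)/\|b_n\|_2^2$, and sum over $x$, $i$ and $x_i$.

With $c_*=\min(p,1-p)^{\ell|S|}$, we find that the expected number of occurrences of $v_1w'v_2$ is at least $c_*$ times the expected number of occurrences of $v_1wv_2$ in which the indicated $w$ is clean. Claim 1 now gives (4.1). ∎

### 4.2. Proof of Theorem 4.1

Suppose that the theorem fails, and take $w,w',c_*$ from Lemma 4.3. Put
$$\Delta=|w|-|w'|,\qquad\delta=\nu[w]/(2|w|).$$

For $i\ge0$, let $T_i:S^{\mathbb N}\to S^{\mathbb N}$ replace $w$ by $w'$ if $w$ occurs starting at position $i$, and do nothing otherwise. For $J=\{i_1<\dots<i_u\}$, put $T_J=T_{i_1}\circ\dots\circ T_{i_u}$, so that the largest index acts first. Let $r_J(\xi)\le u$ be the number of replacements made in computing $T_J\xi$.

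Let $A$ be an event depending on finitely many letters. Decomposing it into long cylinders and using (4.1), we get $\nu(T_i^{-1}A)\le(1+1/c_*)\nu(A)$. Hence
$$\nu(T_J^{-1}A)\le(1+1/c_*)^{|J|}\,\nu(A).\tag{4.2}$$

Call $\theta\ge0$ *admissible* if there are $c_0,C_0>0$ such that the following exist for arbitrarily large integers $u$:

- an integer $k$ with $|w|u\le k\le e^{C_0u}$;
- a set $J\subset\{0,\dots,k-1\}$ with $|J|=u$;
- an event $A$, depending on the first $k$ letters, with
$$\nu(A)\le e^{-\theta u},\qquad\nu\big(T_J^{-1}A\cap\{r_J\ge\delta u\}\big)\ge c_0.$$

By (4.2), every admissible $\theta$ is at most $\log(1+1/c_*)$. The next two claims therefore give a contradiction.

**Claim 3.** *The number $0$ is admissible.*

Take $J=\{0,\dots,u-1\}$, $k=|w|u$ and $A=S^{\mathbb N}$. The number of occurrences of $w$ starting in $J$ is at most $u$ and has mean $u\nu[w]$. So it is at least $u\nu[w]/2$ with probability at least $\nu[w]/2$.

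An occurrence at $i\in J$ is replaced unless a replacement has already been made at one of the positions $i+1,\dots,i+|w|-1$. Thus $r_J$ is at least the number of occurrences divided by $|w|$. This proves the claim.

**Claim 4.** *If $\theta$ is admissible, then so is $\theta+\kappa\delta/4$.*

We place several translates of $J$ at random positions. The new event tests for $A$ near each position, and also tests for the total shortening by means of Corollary 3.3. All asymptotic notation below refers to $u\to\infty$.

*The new event.* Let $u,k,J,A$ be as in the definition, and put
$$R=\lceil ke^{(\theta+1)u}\rceil,\qquad N=2R.$$
Since $\log N=O(u)$, we can fix an integer $M$, independent of $u$, with $(2N)^{K'}\le e^{\kappa\delta Mu/2}$ for all large $u$. Corollary 3.3 with $s_0=\delta Mu$ gives a set $E$ such that, for large $u$,
$$\nu_N(\Gamma\setminus E)\le e^{-\kappa\delta Mu/2},\qquad\nu_{N+s}(E)\le e^{-\kappa\delta Mu/2}\quad(\delta Mu\le s\le\Delta Mu).\tag{4.3}$$

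For $\zeta\in S^{\mathbb N}$, let $F(\zeta)$ be the set of integers $t\in[0,R)$ such that $\sigma^{t'}\zeta\in A$ for some $t'\ge0$ with $t-\Delta Mu\le t'\le t$. For $\mathbf t=(t_1,\dots,t_M)\in\{0,\dots,R-1\}^M$, let $A_{\mathbf t}$ be the set of $\zeta$ such that

- (a) the product of the first $N$ letters of $\zeta$ is not in $E$;
- (b) $|F(\zeta)|\le u^2e^{-\theta u}R$;
- (c) $t_1,\dots,t_M\in F(\zeta)$.

This event depends on the first $N$ letters. Choose $\mathbf t$ uniformly at random. For a fixed $\zeta$ satisfying (b), condition (c) has probability at most $(u^2e^{-\theta u})^M$. Hence, by (4.3),
$$\mathbf E_{\mathbf t}\,\nu(A_{\mathbf t})\le u^{2M}e^{-(\theta+\kappa\delta/2)Mu}.\tag{4.4}$$

*The new set of positions.* Put $I=\bigcup_j(t_j+J)$. Call $\mathbf t$ *separated* if $|t_i-t_j|\ge2k$ for $i\ne j$. This has probability $1-o(1)$, and it implies $|I|=Mu$.

Since $\Delta(u-1)+|w|\le|w|u\le k$, the map $T_J$ reads only the first $2k$ letters of its input. It replaces them by a word with the same product and of length $2k-\Delta r_J\ge k$. So for separated $\mathbf t$, the sequence $\zeta=T_I\xi$ is obtained by doing this separately to the $M$ blocks of $\xi$ in positions $[t_j,t_j+2k)$.

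Let $\xi$ have law $\nu$ and be independent of $\mathbf t$. Put $\mathcal G=T_J^{-1}A\cap\{r_J\ge\delta u\}$. By Jensen's inequality and stationarity,
$$\Pr\big(\sigma^{t_j}\xi\in\mathcal G\text{ for all }j\big)=\int\Big(\frac1R\sum_{t<R}1_{\mathcal G}(\sigma^t\xi)\Big)^Md\nu(\xi)\ge c_0^M.$$
Let $\mathcal H$ be the intersection of this event with the event that $\mathbf t$ is separated. On $\mathcal H$ we have $r_I(\xi)\ge\delta Mu$. We check that $\zeta\in A_{\mathbf t}$ on $\mathcal H$, outside an event of probability $o(1)$.

For (a), put $s=\Delta r_I(\xi)\in[\delta Mu,\Delta Mu]$. All blocks lie in $[0,N)$, so the first $N$ letters of $\zeta$ have the same product as the first $N+s$ letters of $\xi$. By (4.3) and a union bound over $s$, condition (a) fails on $\mathcal H$ with probability $o(1)$.

For (b), at most $3kM$ windows of length $k$ in $\zeta$ meet a modified block. The other windows starting before $R$ are windows of $\xi$, at distinct positions before $2R$. Hence, for separated $\mathbf t$,
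$$|F(\zeta)|\le(\Delta Mu+1)\big(3kM+\#\{t<2R:\sigma^t\xi\in A\}\big).$$
The right side has mean $O(ue^{-\theta u}R)$. By Markov's inequality, (b) fails on $\mathcal H$ with probability $O(1/u)$.

For (c), the $j$-th modified block starts in $\zeta$ at a position in $[t_j-\Delta Mu,t_j]$. Its first $k$ letters are those of $T_J\sigma^{t_j}\xi$, which belongs to $A$. So (c) always holds on $\mathcal H$.

*The choice of $\mathbf t$.* For large $u$ we have shown that, with probability at least $c_0^M/2$, the tuple $\mathbf t$ is separated, $T_I\xi\in A_{\mathbf t}$ and $r_I(\xi)\ge\delta Mu$. Therefore a proportion at least $c_0^M/4$ of all tuples are separated and satisfy
$$\nu\big(T_I^{-1}A_{\mathbf t}\cap\{r_I\ge\delta Mu\}\big)\ge c_0^M/4.$$
By (4.4) and Markov's inequality, all but a proportion $o(1)$ of the tuples satisfy
$$\nu(A_{\mathbf t})\le e^{-(\theta+\kappa\delta/4)Mu}.$$

Choose $\mathbf t$ with both properties. Then $Mu,N,I,A_{\mathbf t}$, in place of $u,k,J,A$, show that $\theta+\kappa\delta/4$ is admissible. This proves Claim 4 and Theorem 4.1. ∎

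## 5. Asymptotics of volume growth

We now treat the case in which there is a gap. We count the vertices whose intrinsic ball meets a given set, and then apply the count to a ball around $e$ stopped at a random radius.

### 5.1. Neighborhoods of finite sets

**Lemma 5.1.** *If there is a gap, there is $c>0$ such that, for every finite $A\subset\Gamma$ and every $k\ge0$,*
$$\sum_x\mathbf P\big(B(x,k)\cap A\ne\emptyset\big)\ge c\,|A|\,e^{\gamma k}\,h_k^2/H_k.$$

*Proof.* Put $Z_x=|B(x,k)\cap A|$, so that $\sum_x\mathbf EZ_x=|A|V_k$. We bound the second moment by the tree-graph method of [AN].

Suppose that $y,y'\in B(x,k)$. In a breadth-first spanning tree rooted at $x$, let $z$ be the last common vertex of the paths to $y$ and $y'$, and write $d_\omega(x,z)=k-j$. The three paths from $z$ to $x$, $y$ and $y'$ are edge-disjoint. The BK inequality gives
$$\mathbf P\big(y,y'\in B(x,k)\big)\le\sum_{j=0}^k\sum_zb_{k-j}(x^{-1}z)\,b_j(z^{-1}y)\,b_j(z^{-1}y').$$
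Summing over $x\in\Gamma$ and $y,y'\in A$, we obtain
$$\sum_x\mathbf EZ_x^2\le\sum_{j=0}^kV_{k-j}\,\|b_j*1_{A^{-1}}\|_2^2\le|A|\,H_k\,e^{\gamma k}\sum_{j\ge0}a_j^2.$$
The last series converges because there is a gap. The lemma follows from the Cauchy–Schwarz inequality $(\sum_x\mathbf EZ_x)^2\le\sum_x\mathbf P(Z_x>0)\sum_x\mathbf EZ_x^2$. ∎

### 5.2. Joining two balls

Given numbers $\lambda_n\in[0,\infty]$, let $\tau=\min\{n:|B(e,n)|>\lambda_n\}$, with $\min\emptyset=\infty$. Constant times are a special case.

**Lemma 5.2.** *There is $C$, independent of $(\lambda_n)$, such that for all $N$,*
$$\sum_{n\le N}\sum_A\mathbf P\big(\tau=n,\ B(e,n)=A\big)\sum_x\mathbf P\big(B(x,N-n)\cap A\ne\emptyset\big)\le C\,H_{N+1}\,e^{\gamma N}.$$

*Proof.* The event $\{\tau=n,\ B(e,n)=A\}$ depends only on the edges with an endpoint in $A$. Likewise $\{B(x,N-n)=A'\}$ depends only on the edges with an endpoint in $A'$. These events are independent when $d(A,A')\ge2$. Summing over such $A'$ and taking complements, we see that the first event is independent of $\{d(A,B(x,N-n))\le1\}$.

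So the left side is at most $\sum_x\mathbf P(\mathcal T_x)$, where
$$\mathcal T_x=\big\{\tau\le N,\ d\big(B(e,\tau),B(x,N-\tau)\big)\le1\big\}.$$

Suppose that $\omega\in\mathcal T_x$ and $d_\omega(e,x)>N+1$. The two balls are then disjoint, and some closed edge joins a vertex $y\in B(e,\tau)$ to a vertex $y'\in B(x,N-\tau)$. Open the first such edge in a fixed enumeration. Call the result $\omega'$, and let $\tau'$ be its stopping time. Put $i=d_\omega(e,y)$ and $L=d_{\omega'}(e,x)\le N+1$.

Every shortest $\omega'$-open path from $e$ to $x$ uses the new edge. It does so from $y$ to $y'$, since $d_\omega(e,y')>\tau$ and $d_\omega(y,x)>N-\tau$. Hence the new edge is its $(i+1)$-th edge, and
$$L=i+1+d_\omega(y',x)\le i+1+N-\tau.$$
Opening the edge can only enlarge the balls around $e$, and it does not change those of radius at most $i$. So $i\le\tau'\le\tau$, and therefore
$$\tau'-(N+1-L)\le i\le\tau'.$$
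It follows that $\omega'$ has at most $N+2-L$ preimages.

Only finitely many edges are involved, and opening one of them multiplies the probability of a configuration by $p/(1-p)$. Thus
$$\mathbf P(\mathcal T_x)\le b_{N+1}(x)+\frac{1-p}{p}\,\mathbf E\big(N+2-d_\omega(e,x)\big)_+\le\frac1p\sum_{j=0}^{N+1}b_j(x).$$
Sum over $x$, and use $V_j\le H_{N+1}e^{\gamma j}$ and $\gamma>0$. ∎

### 5.3. The growth estimates

**Proposition 5.3.** *If there is a gap, the clusters have purely exponential growth.*

*Proof.* Given $n$, choose $n'\le n$ with $h_{n'}=H_n$. Then also $H_{n'}=H_n$. Lemmas 5.1 and 5.2, with $\tau\equiv n'$ and $N=2n'$, give
$$H_n^2\le C_1H_{2n'+1}\le C_1H_{2n+1}$$
for a constant $C_1$ independent of $n$. Iterating, with $n_j=2^j(n+1)-1$, we get
$$H_n/C_1\le(H_{n_j}/C_1)^{2^{-j}}\longrightarrow1.$$
Hence $1\le h_n\le C_1$ for all $n$, which is the estimate in expectation.

Now let $\tau$ be the first $n$ with $|B(e,n)|>\lambda e^{\gamma n}$. Since $h_k^2/H_k\ge1/C_1$, the same two lemmas give
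$$\lambda\,\mathbf P(\tau\le N)\le\mathbf E\big[e^{-\gamma\tau}|B(e,\tau)|;\ \tau\le N\big]\le C.$$
Letting $N\to\infty$, we obtain
$$\mathbf P\Big(\sup_ne^{-\gamma n}|B(e,n)|>\lambda\Big)\le C/\lambda.$$
This proves the almost sure upper bound. The almost sure lower bound is (A.4). ∎

**Theorem 5.4.** *Let $\Gamma$ have exponential growth and the rapid decay property, and let $p_c<p<1$. Then the clusters have purely exponential growth, or (1.1) holds.*

*Proof.* Apply Proposition 5.3 if there is a gap, and Corollary 4.2 if there is none. ∎

## 6. Applications

**Hyperbolic groups.** Here open ambient geodesics are exponentially unlikely for every $p<1$.

**Theorem 6.1.** *On every Cayley graph of a non-elementary hyperbolic group, the clusters have purely exponential growth for all $p_c<p<1$.*

*Proof.* The group has exponential growth and the rapid decay property [Jo, dlH]. Two geodesics from $e$ to $x$ are within a uniformly bounded distance of each other at every time. So at most $C$ edges can occur as the $i$-th edge of such a geodesic, with $C$ independent of $x$ and $i$. These sets of edges are disjoint for different $i$. Hence
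$$\pi(x)\le\big(1-(1-p)^C\big)^{|x|}=e^{-c|x|}.$$
It follows that $\sum_{|x|=n}\pi(x)^2\le e^{-cn}V_n$, so (1.1) fails and Theorem 5.4 applies. ∎

**Products of trees.** Consider oriented bond percolation on $\mathbb Z^k$, with edges pointing in the positive coordinate directions. Write $z\to z'$ if there is an open oriented path from $z$ to $z'$. For $x\in\mathbb N^k$, put $|x|=\sum_ix_i$ and $\psi(x)=\mathbf P(0\to x)$. Note that $\psi(x+y)\ge\psi(x)\psi(y)$.

We need two standard facts about this model in dimension $m$.

- **(B.1)** If $p<\vec p_c(m)$, the probability that an open oriented path of length $n$ starts at $0$ is at most $Ce^{-cn}$ [AB, Me].
- **(B.2)** If $m\ge2$ and $p>\vec p_c(m)$, then $\sum_{x\in\mathbb N^m,\,|x|=n}\psi(x)\ge cn^{m-1}$. This follows from the shape theorem for the supercritical process; see [Du] for $m=2$ and [BG, GH] in general.

**Theorem 6.2.** *Let $G$ be the Cartesian product of regular trees of degrees $q_1+1,\dots,q_k+1$, where $q_1=\dots=q_m=q\ge2$ and $1\le q_i<q$ for $i>m$.*

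1. *If $p_c<p<\vec p_c(m)$, the clusters have purely exponential growth.*
2. *If $\vec p_c(m)<p<1$, then $\gamma=\log q$ and $V_n\asymp n^{m-1}q^n$.*

*Proof.* Each factor is a Cayley graph of a free product of groups of order two, which is hyperbolic. So $G$ is a Cayley graph of a group of exponential growth with the rapid decay property.

The *shape* of a vertex $g$ is the vector $x\in\mathbb N^k$ of the distances of its coordinates from the roots. The number of vertices of shape $x$ lies between $\prod q_i^{x_i}$ and $2^k\prod q_i^{x_i}$. The geodesics from $e$ to $g$ are the oriented paths across a box with side lengths $x_i$, so $\pi(g)=\psi(x)$.

The ambient ball of radius $n$ has size $\asymp n^{m-1}q^n$, and in particular $\gamma\le\log q$. Under the hypothesis of (2), counting the vertices with shape in $\mathbb N^m\times\{0\}$ and using (B.2) gives $V_n\ge cn^{m-1}q^n$. This proves (2).

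For (1), by Theorem 5.4 it suffices to derive a contradiction from (1.1). Define the linear function
$$\Phi(x)=\sum_ix_i\log q_i-\gamma|x|.$$
Since $\psi(x)^j\prod q_i^{jx_i}\le V_{j|x|}$ for all $j$, we have
$$\psi(x)\le e^{-\Phi(x)}.\tag{6.1}$$
There are polynomially many shapes with $|x|=n$. So (1.1) gives a constant $C_2>0$ and, for every $n\ge2$, a shape $x^{(n)}$ with $|x^{(n)}|=n$ and $\psi(x^{(n)})^2e^{\Phi(x^{(n)})}\ge n^{-C_2}$. By (6.1) and $\psi\le1$,
$$\psi(x^{(n)})\ge n^{-C_2},\qquad\Phi(x^{(n)})\ge-C_2\log n.\tag{6.2}$$

*Case 1: $\gamma=\log q$.* By (6.2), $\sum_{i>m}x^{(n)}_i=O(\log n)$. An oriented path to $x^{(n)}$ therefore contains $cn/\log n$ consecutive steps in the first $m$ directions. They start from one of at most $(n+1)^k$ sites. By (B.1),
$$\psi(x^{(n)})\le C(n+1)^ke^{-cn/\log n},$$
which contradicts (6.2).

*Case 2: $\gamma<\log q$.* Then $\Phi$ is positive on the first basis vector. By (6.1), the number
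$$\beta=\inf\Big\{\frac{-\log\psi(y)}{\Phi(y)}:\ y\in\mathbb N^k,\ \Phi(y)>0\Big\}$$
lies in $[1,\infty)$, and $\psi\le e^{-\beta\Phi}$ on all of $\mathbb N^k$.

We contradict this by inserting unlikely crossings into a path to $x^{(n)}$. In effect, we show that the large deviation rate has no corner at the edge of the oriented percolation cone. For a related statement about planar first-passage percolation, see [AD].

Put $\alpha=1/(2C_2+2k)$ and fix an integer $M>2(1+\beta)C_2$. Choose $y$ with $u=\Phi(y)>0$ and
$$\psi(y)\ge e^{-(\beta+\alpha/2)u}.$$
Every positive multiple of $y$ has the same property. We let $y$ run through these multiples, so that $u\to\infty$ and $\ell=|y|=O(u)$. Put $n=\lfloor e^{\alpha u}\rfloor$.

Let $\mathcal E$ be the event that $0\to x^{(n)}$ and that no $z\in\mathbb Z^k$ with $\|z\|_\infty\le2n$ satisfies $z\to z+y$. By (6.1) and (6.2), for large $u$,
$$\mathbf P(\mathcal E)\ge n^{-C_2}-(4n+1)^ke^{-u}\ge\tfrac12n^{-C_2}.$$

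The *level* of a site is the sum of its coordinates, and *layer* $i$ is the set of edges from level $i$ to level $i+1$. Let $\mathbf t=(t_1<\dots<t_M)$ consist of multiples of $M\ell$ in $[0,n]$. Its $j$-th *slab* is the union of the layers in $[t_j+(j-1)\ell,\ t_j+j\ell)$.

Given a configuration $\omega$, delete the slabs and translate by $-jy$ the layers lying above exactly $j$ slabs. The resulting configuration $\omega^{\mathbf t}$ has law $\mathbf P$ and is independent of the slabs.

If $\omega^{\mathbf t}\in\mathcal E$, select an open path from $0$ to $x^{(n)}$ in $\omega^{\mathbf t}$ by a fixed rule, and let $z_j$ be its site at level $t_j$. Let $\mathcal E_{\mathbf t}$ be the event that $\omega^{\mathbf t}\in\mathcal E$ and
$$z_j+(j-1)y\to z_j+jy\quad\text{in $\omega$, for }j=1,\dots,M.$$
The $j$-th connection uses only the $j$-th slab. So $\mathbf P(\mathcal E_{\mathbf t})=\mathbf P(\mathcal E)\psi(y)^M$. On $\mathcal E_{\mathbf t}$ we have $0\to x^{(n)}+My$ in $\omega$.

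The events $\mathcal E_{\mathbf t}$ are pairwise disjoint. Indeed, let $\omega\in\mathcal E_{\mathbf t'}$, and suppose that $t'_j$ is not an entry of $\mathbf t$. The $j$-th connection required by $\mathcal E_{\mathbf t'}$ uses layers in $[t'_j,t'_j+M\ell)$, and these avoid all slabs of $\mathbf t$. It therefore gives a connection $z\to z+y$ in $\omega^{\mathbf t}$ with $\|z\|_\infty\le n+M\ell\le2n$. Hence $\omega\notin\mathcal E_{\mathbf t}$.

There are $\binom{\lfloor n/(M\ell)\rfloor+1}{M}=e^{\alpha Mu-o(u)}$ choices of $\mathbf t$. Consequently
$$\psi(x^{(n)}+My)\ge\exp\Big(\big[\alpha M-\alpha C_2-(\beta+\alpha/2)M\big]u-o(u)\Big).$$
On the other hand, $\psi\le e^{-\beta\Phi}$ and (6.2) give
$$\psi(x^{(n)}+My)\le\exp\big([-\beta M+\alpha\beta C_2]u\big).$$
Letting $u\to\infty$, we obtain $M\le2(1+\beta)C_2$, contrary to the choice of $M$. ∎
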